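\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{enumitem}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{ques}[theo]{Question}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{examples}[theo]{Examples}
\newtheorem{prob}[theo]{Problem}

\newcommand{\emb}{\leqslant}
\newcommand{\una}{\trianglelefteq}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\acc}{\operatorname{acc}}
\newcommand{\nacc}{\operatorname{nacc}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZFC}{\ensuremath{\mathsf{ZFC}}}

\title{Uncountable extendible order types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An order type $\varphi$ is \emph{extendible} if every partial order omitting $\varphi$ has a linear extension omitting $\varphi$. Bonnet classified the countable extendible types in 1969. We treat types of arbitrary cardinality. We prove in \ZFC\ that no type containing an uncountable set of reals is extendible. In fact, there is a partial order whose chains are all countable and whose linear extensions all contain the real line. We also characterize, in \ZFC, the extendible $\sigma$-scattered types. If $\square_\mu$ holds for arbitrarily large $\mu$, for instance if $0^\sharp$ does not exist, we show that there are no other extendible types.
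\end{abstract}

\maketitle

\section{Introduction}

A partial order $P$ \emph{omits} a linear order type $\varphi$ if no chain of $P$ has type $\varphi$. The type $\varphi$ is \emph{extendible} if every partial order that omits $\varphi$ has a linear extension that omits $\varphi$. Szpilrajn \cite{Szp} proved that linear extensions always exist, and the problem of determining the extendible types asks which forbidden chains his theorem can respect.

\begin{itemize}[leftmargin=*,label=$\diamond$]
\item A well-founded partial order extends to a well-order. Thus $\omega^*$ is extendible, and by symmetry so is $\omega$.
\item Bonnet and Pouzet \cite{BP69} showed that the type $\eta$ of the rationals is extendible. Related work was done by Galvin, Kostinsky and McKenzie; see the survey \cite{BP82} and the account in \cite{DHLS}.
\item Bonnet \cite{Bon} determined all countable extendible types. Jullien \cite{Jul} solved the variant in which the partial orders are countable as well.
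\item Later research has concentrated on the effective content and logical strength of these countable results (cf.\ \cite{DHLS,Mon,FM}).
\end{itemize}

These classifications leave the uncountable types open. To our knowledge, no characterization has been available even for scattered types, and it has not been decided whether the type $\lambda$ of the real line is extendible.

Our first theorem shows that the linear extensions of a partial order can be made arbitrarily rich while its chains stay small.

\begin{theo}\label{mainA}
Let $X$ be an infinite linear order.
\begin{enumerate}[label=(\roman*)]
\item There is a partial order $P$ such that every linear extension of $P$ embeds $X$, and no infinite chain of $P$ has a dense subset of smaller cardinality.
\item If $\square_\mu$ holds for some cardinal $\mu>|X|^+$, then $P$ can be chosen so that all of its chains are $\sigma$-scattered.
\end{enumerate}
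\end{theo}

By (i), neither $\lambda$ nor any other type containing an uncountable set of reals is extendible. By (ii), in the presence of squares only $\sigma$-scattered types remain to be considered.

Laver showed that each $\sigma$-scattered order is a finite sum of indecomposable ones, and that up to equimorphism the latter are built from singletons by three kinds of sums. We call an order so built \emph{presented}. A subset of a presented order is \emph{anchored} if, roughly, it has a last point in each summand of a well-ordered sum that it meets and then leaves, and dually for reverse well-ordered sums. Precise definitions are given in Section~\ref{sec:class}.

\begin{theo}\label{mainB}
Let $\varphi$ be a nonzero $\sigma$-scattered type. Write $\varphi\equiv X_0+\dots+X_n$ with each $X_i$ presented and $n$ least possible. Then $\varphi$ is extendible if and only if
\begin{enumerate}[label=(\alph*)]
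\item each $X_i$ embeds in an anchored subset of itself, and
\item $X_i+1\emb X_i$ for all $i<n$, and $1+X_i\emb X_i$ for all $i>0$.
\end{enumerate}
\end{theo}

Together, the two theorems give a classification in all cardinalities.

\begin{coro}\label{mainC}
Suppose that $\square_\mu$ holds for arbitrarily large $\mu$. Then a nonzero order type is extendible if and only if it is $\sigma$-scattered and satisfies \textup{(a)} and \textup{(b)}.
\end{coro}

Theorems \ref{mainA}(i) and \ref{mainB} are theorems of \ZFC. We do not know whether the hypothesis of Corollary~\ref{mainC} can be removed. It holds in $L$, and by Jensen's covering theorem it holds whenever $0^\sharp$ does not exist. Steel \cite{Ste} proved that the failure of $\square_\mu$ at a singular strong limit cardinal implies determinacy in $L(\RR)$. So the existence of an extendible type missing from our classification would imply $\mathsf{AD}^{L(\RR)}$.\smallskip

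Section~\ref{sec:prelim} fixes terminology and collects background. Theorem~\ref{mainA} is proved in Section~\ref{sec:small}. In Section~\ref{sec:sums} we study the chains that a partial order must contain when all its linear extensions embed a given sum. We apply this in Section~\ref{sec:class} to prove Theorem~\ref{mainB} and to work out examples. Section~\ref{sec:open} lists two problems.

Beyond the structure theorems of Hausdorff and Laver, the only substantial result that the main proofs quote is Shelah's theorem on partial squares.

\section{Preliminaries}\label{sec:prelim}

\subsection{Basic terminology}

We work in \ZFC\ and usually identify a linear order with its type. We write $\psi\emb\varphi$ if $\psi$ embeds in $\varphi$, and $\psi\equiv\varphi$ if the two are \emph{equimorphic}, that is, each embeds in the other. The reverse of $\varphi$ is $\varphi^*$. The product $\psi\varphi$ is the sum of $\varphi$ many copies of $\psi$.

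A type is \emph{scattered} if it omits $\eta$, and \emph{$\sigma$-scattered} if it is a countable union of scattered suborders. It is \emph{indecomposable} if whenever it embeds in $\psi+\tau$, it embeds in $\psi$ or in $\tau$. A subset $Q$ of a linear order is \emph{dense} if it meets every interval $[x,y]$ with $x<y$.

For an infinite regular cardinal $\kappa$, a sum $\sum_{\xi<\kappa}\varphi_\xi$ of nonzero types is \emph{regular unbounded} if each $\varphi_\xi$ embeds in $\varphi_\zeta$ for unboundedly many $\zeta<\kappa$. Regular unbounded sums over $\kappa^*$ are defined dually.

For distinct sequences $s,t$ of the same length, $\Delta(s,t)$ is the first position at which they differ. We order ${}^\theta2$ lexicographically. Every linear order $\{x_\xi:\xi<\gamma\}$ with $\gamma\le\theta$ embeds in ${}^\theta2$: send $x$ to the characteristic function of $\{\xi:x_\xi\le x\}$.

\subsection{Slicings and unavoidable chains}

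Subsets of a partial order $P$ carry the induced order. We write $A<B$ if every point of $A$ is strictly below every point of $B$.

A \emph{slicing} of $P$ is a partition of $P$ into nonempty \emph{slices} $P_i$, indexed by a linear order $I$, such that $x\in P_i$, $y\in P_j$ and $x\le y$ imply $i\le j$. If $L_i$ is a linear extension of $P_i$ for each $i$, then $\sum_{i\in I}L_i$ is a linear extension of $P$. This way of building extensions goes back to the stratifications of \cite{BP69,Bon}.

\begin{defi}
A partial order $P$ \emph{enforces} $\varphi$ if every linear extension of $P$ embeds $\varphi$. We write $\psi\una\varphi$ if every partial order that enforces $\varphi$ has a chain of type $\psi$.
\end{defi}

Thus $\varphi$ is extendible exactly when $\varphi\una\varphi$. If $\psi'\emb\psi\una\varphi\emb\varphi'$, then $\psi'\una\varphi'$. In particular, extendibility is invariant under equimorphism. It is also invariant under reversal, and we use the duals of our lemmas freely.

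\subsection{Squares and club guessing}

For a set $C$ of ordinals, $\acc(C)$ consists of the ordinals $\alpha$ with $0<\alpha<\sup C$ and $\alpha=\sup(C\cap\alpha)$. We put $\nacc(C)=C\setminus\acc(C)$.

Jensen's principle $\square_\mu$ \cite{Jen} asserts that there are clubs $C_\beta\subseteq\beta$ of order type at most $\mu$, for all limit $\beta<\mu^+$, such that $C_\alpha=C_\beta\cap\alpha$ whenever $\alpha\in\acc(C_\beta)$.

\begin{defi}
Let $\theta<\mu$ be uncountable cardinals with $\theta$ regular. A \emph{$(\theta,\mu)$-system} consists of a stationary set $S\subseteq\mu^+$ of ordinals of cofinality $\theta$, and clubs $C_\delta\subseteq\delta$ for $\delta\in S$, such that
\begin{enumerate}[label=(\roman*)]
\item all the $C_\delta$ have the same cardinality $\nu<\mu$;
\item $C_\delta\cap\alpha=C_\varepsilon\cap\alpha$ whenever $\alpha\in\acc(C_\delta)\cap\acc(C_\varepsilon)$.
\end{enumerate}
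\end{defi}

Shelah \cite[\S4]{She} proved in \ZFC\ that, for regular uncountable $\mu$, the limit ordinals below $\mu^+$ of cofinality less than $\mu$ are covered by $\mu$ sets, each carrying clubs of order type less than $\mu$ that satisfy (ii). One of these sets contains stationarily many ordinals of cofinality $\theta$. Shrinking it to obtain (i), we see that a $(\theta,\mu)$-system exists whenever $\mu>\theta$ is regular.

Likewise, if $\cf\mu\neq\theta$, then any $\square_\mu$-sequence restricts to a $(\theta,\mu)$-system, since no club of order type $\mu$ has cofinality $\theta$.

The next lemma is Shelah's club guessing argument. For its use together with partial squares, cf.\ \cite{KS}.

\begin{lemm}\label{guess}
For every $(\theta,\mu)$-system there is a club $E^*\subseteq\mu^+$ such that, for every club $E\subseteq\mu^+$, some $\delta\in S\cap\acc(E^*)$ satisfies $C_\delta\cap E^*\subseteq E$.
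\end{lemm}

\begin{proof}
Otherwise we can build a decreasing sequence of clubs $E_i$, for $i<\nu^+$, in which $E_{i+1}$ witnesses that $E_i$ fails. Since $\nu^+\le\mu$, there is $\delta\in S\cap\acc(\bigcap_iE_i)$. The sets $C_\delta\cap E_i$ then strictly decrease for $\nu^+$ steps, although $|C_\delta|=\nu$.
\end{proof}

\section{Enforcing a linear order with small chains}\label{sec:small}

Throughout this section $\theta$ is a regular uncountable cardinal and $X\subseteq{}^\theta2$ has cardinality at most $\theta$.

\subsection{The construction}

In the standard example of Dushnik and Miller \cite{DM}, one has $a_i<b_j$ exactly when $i\ne j$. A linear extension can put $b_i$ below $a_i$ for at most one $i$. We place such a configuration at every splitting of $X$.

Given a set $\cS$ of $\theta$-sequences of ordinals, let $T=\{s\res\xi:s\in\cS,\ \xi<\theta\}$.

\begin{defi}
The set $\cS$ is \emph{elusive} if, for every function $v$ assigning to each $u\in T$ a set of at most $\theta$ ordinals, there is $s\in\cS$ with $s(\xi)\notin v(s\res\xi)$ for all $\xi<\theta$.
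\end{defi}

Let $P(\cS,X)$ be the set $\cS\times X$ with the relation
\[
(s,x)<(t,y)\iff x<y,\quad s\ne t,\quad\text{and}\quad\Delta(s,t)=\Delta(x,y).
\]

\begin{prop}\label{product}
$P(\cS,X)$ is a partial order. If $\cS$ is elusive, then it enforces $X$.
\end{prop}

\begin{proof}
Suppose $(r,x)<(s,y)<(t,z)$, and put $\alpha=\Delta(x,y)$ and $\beta=\Delta(y,z)$. Since $y(\alpha)=1$ and $y(\beta)=0$, we have $\alpha\ne\beta$. Hence $r\neq t$ and $\Delta(r,t)=\min(\alpha,\beta)=\Delta(x,z)$. This proves transitivity.

Let $\prec$ be a linear extension. For $u\in T$ of length $\xi$, let $v(u)$ consist of the ordinals $s(\xi)$ such that $s\in\cS$ extends $u$ and $(s,y)\prec(s,x)$ for some $x<y$ in $X$ with $\Delta(x,y)=\xi$. A fixed pair $x<y$ contributes at most one ordinal. Indeed, if $s$ and $t$ gave different ones, then $\Delta(s,t)=\xi$, and we would have the cycle
\[
(s,x)<(t,y)\prec(t,x)<(s,y)\prec(s,x).
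\]
So $|v(u)|\le\theta$. Choose $s\in\cS$ with $s(\xi)\notin v(s\res\xi)$ for all $\xi$. Then $x\mapsto(s,x)$ embeds $X$ in $\prec$.
\end{proof}

Every chain of $P(\cS,X)$ has the form $\{(s_y,y):y\in Y\}$, where $Y\subseteq X$ and
\begin{equation}\label{iso}
s_y\neq s_z\quad\text{and}\quad\Delta(s_y,s_z)=\Delta(y,z)\qquad\text{for distinct }y,z\in Y.
\end{equation}
Such a chain is isomorphic to $Y$. We now choose $\cS$ so that \eqref{iso} is very restrictive.

Fix a $(\theta,\mu)$-system and a club $E^*$ as in Lemma~\ref{guess}. For $\delta\in S\cap\acc(E^*)$, the set $C_\delta\cap E^*$ is club in $\delta$, so it has at least $\theta$ non-accumulation points. Let $s_\delta$ list the first $\theta$ of them in increasing order. For the rest of the section, $\cS$ is the set of these $s_\delta$. For $u\in T$, let $m(u)$ be the supremum of the entries of $u$.

\begin{lemm}\label{elusive}
A member $u$ of $T$ of limit length is determined by $m(u)$. Moreover, $\cS$ is elusive.
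\end{lemm}

\begin{proof}
Let $u=s_\delta\res\xi$ with $\xi$ a limit, and let $\alpha=m(u)$. Then $\alpha\in\acc(C_\delta)$, and $u$ lists $\nacc(C_\delta\cap\alpha\cap E^*)$. By coherence, this set depends only on $\alpha$.

Each member of $T$ is a finite extension of one whose length is zero or a limit. Hence for each $\gamma<\mu^+$ at most $\mu$ members $u$ satisfy $m(u)<\gamma$. Given $v$, there is therefore a club $E$ of nonzero ordinals $\gamma$ such that $v(u)\cap\mu^+\subseteq\gamma$ whenever $m(u)<\gamma$.

Take $\delta\in S\cap\acc(E^*)$ with $C_\delta\cap E^*\subseteq E$. For every $\xi<\theta$ we have $s_\delta(\xi)\in E$. We also have $m(s_\delta\res\xi)<s_\delta(\xi)$, because $s_\delta(\xi)$ is a non-accumulation point. Thus $s_\delta(\xi)\notin v(s_\delta\res\xi)$.
\end{proof}

\subsection{The real line}

\begin{lemm}\label{density}
If an infinite chain of $P(\cS,X)$ has a dense subset of cardinality $\tau$, then the chain has cardinality $\tau$.
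\end{lemm}

\begin{proof}
Let $Y$ be as in \eqref{iso} and let $Q\subseteq Y$ be dense with $|Q|=\tau$. Then $\tau$ is infinite, and we may assume $\tau<\theta$.

For fixed $q\in Q$, there are at most $\tau$ values $\Delta(y,q)$ with $y\in Y\setminus\{q\}$. Otherwise, points on one side of $q$ with distinct values would give a monotone sequence of length $\tau^+$, contradicting the density of $Q$. So
\[
U=\{s_q\res\Delta(y,q):q\in Q,\ y\in Y\setminus\{q\}\}
\]
has cardinality at most $\tau$.

For $y\in Y\setminus Q$, put $\xi_y=\sup_{q\in Q}\Delta(y,q)<\theta$ and $u_y=s_y\res\xi_y$. By \eqref{iso}, $u_y$ is a union of members of $U$. Either $u_y\in U$, or $u_y$ has limit length and $m(u_y)$ is the supremum of a subset of $m[U]$. There are at most $\tau$ such suprema. By Lemma~\ref{elusive}, there are at most $\tau$ possibilities for $u_y$.

It remains to see that no three points give the same sequence $u_y$. If they did, and its length were $\xi$, then by \eqref{iso} the three points would agree below $\xi$. Two of them, say $y<z$, would also agree at $\xi$. Any $q\in Q$ between them would satisfy $\Delta(y,q)\ge\Delta(y,z)>\xi=\xi_y$, which is impossible.
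\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainA}(i)]
Take $\theta=|X|^+$ and $\mu=\theta^+$, and embed $X$ in ${}^\theta2$. Apply Proposition~\ref{product} and Lemmas \ref{elusive} and \ref{density}.
\end{proof}

\begin{coro}\label{reals}
No type containing an uncountable set of reals is extendible. There is a partial order with only countable chains that enforces $\lambda$.
\end{coro}

\begin{proof}
Every set of reals has a countable dense subset, so the first claim follows from Theorem~\ref{mainA}(i). For the second, take $X$ of type $\lambda$ and recall that every chain of $P(\cS,X)$ embeds in $X$.
\end{proof}

For example, Hausdorff's $\eta_\alpha$-sets with $\alpha\ge1$ all embed $\lambda$. So, in contrast to $\eta$, none of them is extendible.

\subsection{Chains in the presence of squares}

Now suppose that our system is the restriction of a $\square_\mu$-sequence $\langle C_\beta\rangle$. The next lemma is proved by the usual recursion along a square sequence (cf.\ \cite{Tod}).

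\begin{lemm}\label{default}
For every $\beta<\mu^+$ there is a function $g_\beta$ on $T$ such that, for all $s\in\cS$, only finitely many $\xi$ satisfy both $s(\xi)<\beta$ and $s(\xi)\neq g_\beta(s\res\xi)$.
\end{lemm}

\begin{proof}
Let $g_0$ be arbitrary and let $g_{\beta+1}=g_\beta$. For limit $\beta$, let $t_\beta$ list $\nacc(C_\beta\cap E^*)$ in increasing order, and define $g_\beta(u)$ as follows.
\begin{itemize}
\item If $u$ is a proper initial segment of $t_\beta$, let $g_\beta(u)$ be the next entry of $t_\beta$.
\item If not, and $m(u)<\beta$, let $g_\beta(u)=g_{\beta'}(u)$, where $\beta'$ is the least member of $C_\beta$ above $m(u)$.
\item In all other cases let $g_\beta(u)=0$.
\end{itemize}
Suppose that $s=s_\delta$ has exceptional positions $\xi_0<\xi_1<\cdots$ for $g_\beta$. Put $\xi=\sup_n\xi_n<\theta$ and $\alpha=m(s\res\xi)$. Then $\alpha\le\beta$ and $\alpha\in\acc(C_\delta)$.

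If $\alpha=\beta$ or $\alpha\in\acc(C_\beta)$, then $C_\beta\cap\alpha=C_\alpha=C_\delta\cap\alpha$. Hence $s\res\xi$ is an initial segment of $t_\beta$, and there are no exceptional positions below $\xi$. This is a contradiction.

Otherwise $\alpha<\beta$ and $\sup(C_\beta\cap\alpha)<\alpha$. Let $\beta'=\min(C_\beta\setminus\alpha)$. For all large $n$, the sequence $s\res\xi_n$ has an entry above $\sup(C_\beta\cap\alpha)$, while $m(s\res\xi_n)<\alpha$. So it is not an initial segment of $t_\beta$, and $g_\beta(s\res\xi_n)=g_{\beta'}(s\res\xi_n)$. As $s(\xi_n)<\alpha\le\beta'$, these $\xi_n$ are exceptional for $g_{\beta'}$. This contradicts the inductive hypothesis.
\end{proof}

\begin{lemm}\label{support}
Let $Y\subseteq{}^\theta2$. Suppose there are finite sets $F_y$, for $y\in Y$, such that $\Delta(y,z)\in F_y\cup F_z$ for all distinct $y,z\in Y$. Then $Y$ is $\sigma$-scattered.
\end{lemm}

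\begin{proof}
It suffices to show, by induction on $n$, that $Y$ is scattered if every $F_y$ has at most $n$ elements. For $n=0$, $Y$ has at most one point.

For the inductive step, suppose $Y$ is not scattered. We may assume it has type $\eta$. Let $\xi$ be the least value of $\Delta$ on $Y$, and write $Y=Y_0+Y_1$ according to the digit at $\xi$. Both parts are nonempty, so both embed $\eta$. Since $\Delta(y,z)=\xi$ for all $y\in Y_0$ and $z\in Y_1$, there is $i<2$ such that $\xi\in F_y$ for every $y\in Y_i$. The sets $F_y\setminus\{\xi\}$ satisfy the hypothesis on $Y_i$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainA}(ii)]
Choose $\theta\in\{|X|^+,|X|^{++}\}$ with $\theta<\mu$ and $\theta\ne\cf\mu$. This is possible because $\mu$ is a limit cardinal if $\cf\mu=|X|^+$. Construct $\cS$ from a $\square_\mu$-sequence. As before, $P(\cS,X)$ enforces $X$.

Consider a chain, with $Y$ as in \eqref{iso}. Since $|Y|\le\theta$, some $\beta<\mu^+$ exceeds all entries of all the $s_y$. By Lemma~\ref{default}, the sets
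\[
F_y=\{\xi<\theta:s_y(\xi)\neq g_\beta(s_y\res\xi)\}
\]
are finite. At $\Delta(s_y,s_z)$, at least one of $s_y$ and $s_z$ departs from $g_\beta$. Thus Lemma~\ref{support} applies.
\end{proof}

\section{Enforcing sums}\label{sec:sums}

\subsection{A construction for well-ordered sums}

A well-ordered sum can be enforced by a partial order whose chains are bounded in each summand that they leave.

\begin{lemm}\label{weak}
Let $\gamma$ be an ordinal. For each $\xi<\gamma$, let $P_\xi$ be a nonempty partial order that enforces $\varphi_\xi$. There is a partial order $P$ that enforces $\sum_{\xi<\gamma}\varphi_\xi$ and in which every chain is isomorphic to a sum $\sum_{\xi<\gamma}c_\xi$, where
\begin{enumerate}[label=(\roman*)]
\item $c_\xi$ is a possibly empty chain of $P_\xi$;
\item $c_\xi$ has an upper bound in $P_\xi$ whenever $c_\zeta\ne\emptyset$ for some $\zeta>\xi$.
\end{enumerate}
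\end{lemm}

\begin{proof}
The points of $P$ at level $\xi<\gamma$ are the triples $(\sigma,i,p)$ such that $i,p\in P_\xi$ and $\sigma$ is a sequence of length $\xi$ whose $\zeta$th term is a function from $P_\zeta$ to itself. Here $i$ merely indexes copies of $P_\xi$. For such a point, declare $(\sigma,i,p)<(\tau,j,q)$ if either
\begin{itemize}
\item $\sigma=\tau$, $i=j$ and $p<q$, or
\item $\tau$ properly extends $\sigma$ and $p\le\tau(\xi)(i)$.
\end{itemize}
This relation is transitive. The points of a chain at level $\xi$ share their first two coordinates $\sigma,i$. If the chain has a point $(\tau,j,q)$ at a later level, then their third coordinates are bounded by $\tau(\xi)(i)$. This proves (i) and (ii).

Let $\prec$ be a linear extension. Fix $\sigma$ of length $\xi$ and write $Q_i=\{(\sigma,i,p):p\in P_\xi\}$. We claim that there are $i$ and $f\colon P_\xi\to P_\xi$ such that every point of $Q_i$ is $\preceq$ some point $(\sigma,j,f(j))$.

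If some $(\sigma,j,q)$ is a $\preceq$-upper bound for some $Q_i$, take any $f$ with $f(j)=q$. Otherwise fix any $i$. For each $p\in P_\xi$, the point $(\sigma,i,p)$ does not bound $Q_p$, so we can choose $f(p)$ with $(\sigma,i,p)\prec(\sigma,p,f(p))$. This proves the claim.

For these $i$ and $f$, all of $Q_i$ precedes, in $\prec$, every point whose first coordinate extends $\sigma^\frown\langle f\rangle$. Applying the claim recursively, and taking unions of the sequences $\sigma$ at limits, we obtain a $\prec$-increasing sequence of copies of the $P_\xi$. Under $\prec$, the $\xi$th copy embeds $\varphi_\xi$.
\end{proof}

\subsection{Finite and regular unbounded sums}

We next find chains that cannot be avoided.

\begin{lemm}\label{two}
If $\chi+1\una\varphi$ and $1+\tau\una\psi$, then $\chi+1+\tau\una\varphi+\psi$.
\end{lemm}

\begin{proof}
Let $P$ enforce $\varphi+\psi$, and let $F$ be the set of greatest elements of chains of type $\chi+1$ in $P$. Then $F$ is upward closed. Its complement omits $\chi+1$, and so has a linear extension $L$ omitting $\varphi$. For every linear extension $L'$ of $F$ we have $\varphi+\psi\emb L+L'$, and hence $\psi\emb L'$. So $F$ contains a chain of type $1+\tau$. Join it to a chain of type $\chi+1$ that ends at its least element.
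\end{proof}

\begin{lemm}\label{tree}
Let $P$ enforce a regular unbounded sum $\varphi=\sum_{\xi<\kappa}\varphi_\xi$. For each $\xi<\kappa$, let $\cA_\xi$ be a family of subsets of $P$, each with a greatest element. Suppose that every subset of $P$ enforcing $\varphi_\xi$ includes a member of $\cA_\xi$.

Then there are sets $A_\xi\subseteq Q_\xi\subseteq P$, for $\xi<\kappa$, such that $A_\xi\in\cA_\xi$, $Q_\xi$ enforces $\varphi_\xi$, and $A_\xi<Q_\zeta$ whenever $\xi<\zeta$.
\end{lemm}

\begin{proof}
Fix an auxiliary well-ordering of $P$. We define finer and finer slicings $\Pi_\xi$ of $P$ for $\xi\le\kappa$, marking each slice as \emph{live} or \emph{dead}. Dead slices are never changed. The slicing $\Pi_0$ has the single live slice $P$.

To obtain $\Pi_{\xi+1}$, consider a live slice $Q$ of $\Pi_\xi$. If $Q$ does not enforce $\varphi_\xi$, mark it dead. Otherwise, let $M$ be the set of greatest elements of those members of $\cA_\xi$ that are included in $Q$. For $x\in Q$, let $h(x)$ be the first $m\in M$ in the auxiliary well-ordering with $m\le x$, if there is one. Cut $Q$ into the following pieces, discarding empty ones.
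\begin{itemize}
\item First comes the set of points at which $h$ is undefined. It includes no member of $\cA_\xi$, so it does not enforce $\varphi_\xi$. Mark it dead.
\item Then come the fibres $h^{-1}(m)$, in the \emph{reverse} of the auxiliary well-ordering. Each is divided into a dead piece $h^{-1}(m)\cap\{m\}$, followed by a live piece $h^{-1}(m)\setminus\{m\}$.
\end{itemize}
If $x\le y$ in $Q$ and $h(x)$ is defined, then $h(y)$ is defined and comes no later than $h(x)$ in the auxiliary well-ordering. So this is a slicing of $Q$, and its index order is reverse well-ordered. Each of its live slices lies strictly above some member of $\cA_\xi$ included in $Q$.

At a limit stage, the slices are the nonempty intersections of decreasing sequences of earlier slices, in the induced order. Such a slice is live if all the terms of its sequence are live.

Every dead slice is a singleton or has a linear extension omitting some $\varphi_\xi$. Use these extensions on the dead slices of $\Pi_\kappa$ and arbitrary ones on the live slices. The resulting linear extension $L$ of $P$ contains a copy $Z$ of $\varphi$, and the slices of every $\Pi_\xi$ are intervals of $L$.

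Call a nonempty final segment of $Z$ a \emph{tail}. Every tail is infinite and embeds every $\varphi_\xi$. Hence no dead slice includes a tail.

By induction on $\xi<\kappa$, we find a live slice $Q_\xi$ of $\Pi_\xi$ that includes a tail. Given $Q_\xi$, it cannot be marked dead at the next stage, so it enforces $\varphi_\xi$ and is cut into pieces. There is a last piece that meets $Z$. That piece includes a tail, so it is live, and we take it as $Q_{\xi+1}$. At limit stages we use that $Z$ has cofinality $\kappa$, so that the intersection of fewer than $\kappa$ tails is a tail.

The sets $Q_\xi$ decrease. Choose $A_\xi\in\cA_\xi$ with $A_\xi\subseteq Q_\xi$ and $A_\xi<Q_{\xi+1}$.
\end{proof}

\begin{coro}\label{regsum}
Let $\varphi=\sum_{\xi<\kappa}\varphi_\xi$ be regular unbounded, and suppose $\psi_\xi\una\varphi_\xi$ for all $\xi<\kappa$. If every nonzero $\psi_\xi$, except possibly a last one, has a greatest element, then $\sum_{\xi<\kappa}\psi_\xi\una\varphi$.
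\end{coro}

\begin{proof}
Let $P$ enforce $\varphi$. If $\psi_\xi$ has a greatest element, let $\cA_\xi$ consist of the chains of type $\psi_\xi$ in $P$. Otherwise let it consist of the singletons. Apply Lemma~\ref{tree} and take the union of those $A_\xi$ for which $\psi_\xi$ has a greatest element. If there is a last nonzero $\psi_\gamma$ and it has no greatest element, add a chain of type $\psi_\gamma$ from $Q_\gamma$.
\end{proof}

\subsection{Types that absorb a factor}

When $\varphi\rho\emb\varphi$, whole enforcing sets can be arranged in a chain of type $\rho$. The proof uses the condensation $J/\!/Y$ of Ervin, Marcone and Weinert \cite[Section 5.2]{EMW}. For a subset $Y$ of a linear order $J$, it collapses each maximal convex subset of $J$ included in $Y$ to a point, and leaves the other points alone.

\begin{lemm}\label{absorb}
Let $R$ be a $\sigma$-scattered order with at least two points, and let $\varphi\ne0$ satisfy $\varphi R\emb\varphi$. If $P$ enforces $\varphi$, then there are subsets $P_r\subseteq P$, for $r\in R$, each enforcing $\varphi$, such that $P_r<P_{r'}$ whenever $r<r'$.
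\end{lemm}

\begin{proof}
Call a partial order \emph{large} if it enforces $\varphi$. Let $\cU$ be the class of linear orders $I$ such that every large partial order includes an increasing $I$-indexed family of large subsets. This class contains the singletons. It is closed under suborders, and under sums whose index order and summands all belong to $\cU$. We must show that $R\in\cU$.

Iterating $\varphi2\emb\varphi$ gives $\varphi\omega\emb\varphi$ and $\varphi\omega^*\emb\varphi$. We first claim that every large $Q$ includes a large set with a greatest element. Well-order $Q$, and send each $x\in Q$ to the first $z\in Q$ with $x\le z$. The fibres form a well-ordered slicing. If no set $\{x\in Q:x\le z\}$ were large, then $Q$ would have a linear extension that is a well-ordered sum of orders omitting $\varphi$. Such a sum omits $\varphi\omega^*$, since the first summand met by a copy of $\varphi\omega^*$ would contain a nonempty initial segment of that copy, and hence a copy of $\varphi$. This contradicts the largeness of $Q$, and proves the claim.

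Let $\kappa$ be an infinite regular cardinal with $\kappa=\omega$ or $\kappa\emb R$. Every large partial order enforces $\varphi\kappa$. Apply Lemma~\ref{tree} to this sum, with each $\cA_\xi$ consisting of the large sets that have a greatest element. It follows that $\kappa\in\cU$.

An infinite ordinal that is not a regular cardinal is a sum of smaller ordinals indexed by a smaller ordinal. So, by induction, every ordinal embedding in $R$ belongs to $\cU$. Dually, so does every reverse ordinal embedding in $R$. By Hausdorff's theorem \cite{Hau}, the nonempty scattered orders are generated from singletons by well-ordered and reverse well-ordered sums. Hence every scattered order embedding in $R$ belongs to $\cU$.

Write $R=\bigcup_{n<\omega}R_n$ with each $R_n$ scattered. For a convex set $J\subseteq R$, the order $J/\!/(J\setminus R_n)$ embeds in $R$. Each of its closed intervals with distinct endpoints contains a singleton class from $R_n$. A copy of $\eta$ in it would give $\eta$ many disjoint such intervals, and thus a copy of $\eta$ in $R_n$. So this order is scattered and belongs to $\cU$.

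We now refine convex partitions of $R$, assigning a large set to each class. At stage $0$ the only class is $R$, and it is assigned $P$. Each class $J$ of stage $n$ is divided into the classes of $J/\!/(J\setminus R_n)$, and these are assigned an increasing family of large subsets of the set assigned to $J$. At every stage, the assigned sets increase with the classes. Each $r\in R_n$ forms a singleton class by stage $n+1$. Let $P_r$ be the set assigned to $\{r\}$ at the first stage at which it is a class. These sets are as required.
\end{proof}

\section{Extendible $\sigma$-scattered types}\label{sec:class}

\subsection{Presentations and anchored sets}

\begin{defi}
The \emph{presented} orders are generated from singletons by the following operations.
\begin{enumerate}[label=(\roman*)]
\item A \emph{right sum} is a regular unbounded sum of presented orders over an infinite regular cardinal $\kappa$.
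\item A \emph{left sum} is a regular unbounded sum of presented orders over such a $\kappa^*$.
\item An \emph{absorbing sum} is a sum $X=\sum_{r\in R}X_r$ of presented orders, where $R$ is $\sigma$-scattered with at least two points and $XR\emb X$.
\end{enumerate}
A presented order comes with a fixed well-founded construction of this kind.
\end{defi}

Presented orders are nonempty and $\sigma$-scattered. They are also indecomposable: a right sum embeds in each of its nonempty final segments, left sums are dual, and an absorbing sum embeds two consecutive copies of itself.

We use the following results of Laver \cite{Lav71}, \cite[Theorem 3.1]{Lav73}; see also \cite[Section 5.3]{EMW}.
\begin{itemize}
\item Every $\sigma$-scattered type is a finite sum of indecomposable types.
\item Up to equimorphism, the indecomposable $\sigma$-scattered types are generated from $0$ and $1$ by regular unbounded sums and by shuffles over certain infinite $\sigma$-scattered orders $\eta_{\alpha\beta}$, which satisfy $\eta_{\alpha\beta}^2\equiv\eta_{\alpha\beta}$.
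\end{itemize}
Here a \emph{shuffle} over $R$ is a sum $X=\sum_{r\in R}X_r$ in which each $X_r$ embeds in $X_{r'}$ for a dense set of $r'$. When $R=\eta_{\alpha\beta}$, the inequality $R^3\emb R$ provides $R^2$ many disjoint nondegenerate intervals of $R$. Choosing a suitable summand in each gives $XR\emb X$. So, after deleting empty summands, Laver's shuffles are absorbing sums. Consequently, every nonzero indecomposable $\sigma$-scattered type is equimorphic to a presented order, and the decomposition in Theorem~\ref{mainB} exists.

\begin{defi}
Every subset of a singleton is \emph{anchored}. A subset $K$ of a presented order $\sum_iX_i$ is \emph{anchored} if each $K\cap X_i$ is anchored in $X_i$ and, in addition,
\begin{enumerate}[label=(\roman*)]
\item for a right sum, $K\cap X_i$ has a greatest element whenever $K$ meets both $X_i$ and a summand to its right;
\item for a left sum, $K\cap X_i$ has a least element whenever $K$ meets both $X_i$ and a summand to its left.
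\end{enumerate}
There is no additional condition for absorbing sums.
\end{defi}

By induction on the presentation, the intersection of an anchored set with a convex set is anchored.

The anchored sets describe exactly the unavoidable chains, and a single partial order avoids all the others.

\begin{theo}\label{anchored}
Let $X$ be presented.
\begin{enumerate}[label=(\roman*)]
\item Every anchored $K\subseteq X$ satisfies $K\una X$.
\item There is a partial order $P_X$ that enforces $X$ and all of whose chains embed in anchored subsets of $X$.
\end{enumerate}
Hence $\psi\una X$ if and only if $\psi$ embeds in an anchored subset of $X$.
\end{theo}

\begin{proof}
We induct on the presentation. Both statements are clear for a singleton.

Suppose that $X=\sum_{\xi<\kappa}X_\xi$ is a right sum. Then (i) follows from the inductive hypothesis and Corollary~\ref{regsum}. For (ii), let $P_X$ be obtained from the $P_{X_\xi}$ by Lemma~\ref{weak}, and consider one of its chains $\sum_\xi c_\xi$. We choose anchored sets $K_\xi\subseteq X_\xi$ with $c_\xi\emb K_\xi$.
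\begin{itemize}
\item If $c_\xi$ is empty, let $K_\xi$ be empty.
\item If $c_\xi$ is nonempty and some later $c_\zeta$ is nonempty, then $c_\xi$ has an upper bound $b$. Embed $c_\xi\cup\{b\}$ in an anchored subset of $X_\xi$, and delete from that subset all points above the image of $b$. The resulting set $K_\xi$ is anchored and has a greatest element.
\item If $c_\xi$ is the last nonempty piece, let $K_\xi$ be any anchored set embedding it.
\end{itemize}
The union of the $K_\xi$ is anchored and embeds the chain. Left sums are dual.

Suppose that $X=\sum_{r\in R}X_r$ is absorbing. For (i), let $P$ enforce $X$ and take sets $P_r$ as in Lemma~\ref{absorb}. Each $P_r$ enforces $X_r$, so it contains a chain isomorphic to $K\cap X_r$. The union of these chains is isomorphic to $K$. For (ii), let $P_X$ be the lexicographic sum of the $P_{X_r}$ over $R$. It enforces $X$, and each of its chains is a sum over $R$ of chains of the $P_{X_r}$.
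\end{proof}

\subsection{The classification}

\begin{proof}[Proof of Theorem~\ref{mainB}]
Suppose that (a) and (b) hold. By Theorem~\ref{anchored}, each $X_i$ is extendible. Assume inductively that $Y=X_0+\dots+X_k$ is extendible, where $k<n$. By (b), we have $Y+1\una Y$ and $1+X_{k+1}\una X_{k+1}$. Lemma~\ref{two} shows that $Y+X_{k+1}$ is extendible. Hence so is $\varphi$.

Conversely, suppose that $\varphi$ is extendible. Apply Lemma~\ref{weak} to $P_{X_0},\dots,P_{X_n}$. The resulting partial order enforces $\varphi$, so
\[
X_0+\dots+X_n\emb c_0+\dots+c_n
\]
for chains $c_j\subseteq P_{X_j}$ as in that lemma. Note that $c_j\emb X_j$. By indecomposability, we may choose the embedding so that it maps each $X_i$ into a single piece $c_{f(i)}$. The function $f$ is weakly increasing, and $\varphi$ is equimorphic to the sum of the $X_j$ with $j$ in the range of $f$. By the minimality of $n$, $f$ is onto, so it is the identity. Thus $X_i\emb c_i$ for every $i$, which proves (a).

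Let $i<n$. As $c_n$ is nonempty, $c_i$ has an upper bound. Adding it gives a chain of $P_{X_i}$ of some type $\chi+1$, and $X_i\equiv\chi+1$. By indecomposability, either $X_i$ is a singleton or $X_i\emb\chi$. In the second case $X_i+1\emb X_i$. Dually, for $i>0$, either $X_i$ is a singleton or $1+X_i\emb X_i$.

It remains to exclude singletons when $n\ge1$. A singleton next to a larger summand would be absorbed by it, contrary to the minimality of $n$. So if one summand is a singleton, all are, and $\varphi=n+1$. But an antichain with $n+1$ points both enforces and omits $n+1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{mainC}]
By Theorem~\ref{mainA}(ii), an infinite extendible type embeds in a $\sigma$-scattered chain. Now apply Theorem~\ref{mainB}.
\end{proof}

\subsection{Examples}

\begin{examples}\phantom{}
\begin{enumerate}[leftmargin=*,label=(\roman*)]
\item Every infinite $\sigma$-scattered type $\rho$ with $\rho^2\equiv\rho$ is an absorbing sum of singletons, and hence is extendible. This includes $\eta$ and all of Laver's types $\eta_{\alpha\beta}$.
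\item In its natural presentation, $\omega_1^*\omega$ is an anchored subset of itself, so it is extendible. Every anchored subset of $\omega_1\omega$ embeds in $\omega_1$, so $\omega_1\omega$ is not extendible.
\item The type $\omega^*+\omega_1$ is extendible. The type $\omega_1+\omega^*$ is not, since it fails condition (b).
\end{enumerate}
\end{examples}

For ordinals the answer can be written as a list. Well-ordered types belong to the classical part of the subject (see \cite{BP82}), and we include this case as an illustration, with no claim of priority. Define
\[
e_0=\omega,\qquad e_{\alpha+1}=e_\alpha\cdot(\cf e_\alpha)^+,\qquad e_\delta=\sup_{\alpha<\delta}e_\alpha\quad\text{for limit }\delta.
\]
Thus $e_n=\omega_n$, $e_\omega=\omega_\omega$ and $e_{\omega+1}=\omega_\omega\cdot\omega_1$.

\begin{prop}
The extendible ordinals are $0$, $1$ and the $e_\alpha$.
\end{prop}

\begin{proof}
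The finite case is clear. Each $e_\alpha$ is an indecomposable limit ordinal, and $e_0$ is extendible.

Suppose $e=e_\alpha$ is extendible and has cofinality $\tau$. Then $e$ is a sum of $\tau$ successor ordinals below $e$. Hence $e\tau^+$ is a sum of $\tau^+$ such ordinals $\psi$, and each satisfies $\psi\una e$. By Corollary~\ref{regsum}, $e_{\alpha+1}$ is extendible. For limit $\delta$, let $\langle\alpha_\xi:\xi<\cf\delta\rangle$ be increasing and cofinal in $\delta$. Then $e_\delta=\sum_\xi e_{\alpha_\xi+1}$, and the same corollary applies with $\psi_\xi=e_{\alpha_\xi}+1$.

To exclude the ordinals strictly between $e=e_\alpha$ and $e_{\alpha+1}$, we show that for $1\le\beta<\tau^+$ there is a partial order that enforces $e\beta$ and whose chains all embed in $e$. For $\beta=1$, take $e$ itself. Otherwise $e\beta$ is a sum, of length at most $\tau$, of ordinals $e\beta'$ with $1\le\beta'<\beta$. Apply Lemma~\ref{weak} and the inductive hypothesis. In each chain of the resulting order, all pieces except possibly the last have type less than $e$. A sum of fewer than $\tau$ ordinals below $e$ is below $e$, so the chain embeds in $e$.
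\end{proof}

\section{Open Problems}\label{sec:open}

Squares entered our arguments only through Lemma~\ref{default}. Without them, Theorem~\ref{mainA}(i) still excludes every type with an uncountable real suborder, but it does not decide, for example, the Aronszajn lines.

\begin{ques}
Is it consistent, relative to large cardinals, that some extendible type is not $\sigma$-scattered? In particular, are Countryman lines extendible under Martin's Maximum?
\end{ques}

Our counterexamples to extendibility are in general larger than the types they enforce. Jullien's theorem shows that restricting the size of the partial orders changes the answer already in the countable case.

\begin{prob}
Characterize the uncountable types $\varphi$ such that every partial order of cardinality at most $|\varphi|$ omitting $\varphi$ has a linear extension omitting $\varphi$.
\end{prob}

\end{document}
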